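\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Real}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\epsi}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A short construction of dissipative 2CH solutions]{A short construction of
global dissipative solutions of the two-component Camassa--Holm system with
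nonvanishing asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q53, 35B35; Secondary: 35D30}
\keywords{Two-component Camassa--Holm system, dissipative solutions,
nonvanishing asymptotics}

\begin{abstract}
We give a short, self-contained proof of the theorem of Grunert, Holden, and
Raynaud that the two-component Camassa--Holm system on the line has a semigroup
of global weak dissipative solutions for data with arbitrary limits at infinity.
Wave breaking is controlled by one differential inequality for the square root
of the Jacobian of the characteristics. Existence, uniqueness, and Lipschitz
stability in Lagrangian coordinates then follow from one Volterra inequality
for the pressure. We also show that the Eulerian semigroup is not continuous in
the original metric, and that it becomes continuous when one term of that
metric is weakened.
\end{abstract}
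\maketitle

\section{Introduction}

We give a short construction of the global dissipative solutions of the
two-component Camassa--Holm (2CH) system
\begin{subequations}\label{eq:2ch}
\begin{align}
u_t-u_{txx}+\kappa u_x+3uu_x-2u_xu_{xx}-uu_{xxx}+\eta\rho\rho_x&=0,\\
\rho_t+(u\rho)_x&=0,
\end{align}
\end{subequations}
where $\kappa\in\Real$ and $\eta>0$. The initial velocity may tend to two
different constants as $x\to\pm\infty$, and the initial density is a constant
plus a square integrable function. These solutions were obtained by Grunert,
Holden, and Raynaud \cite{GHR14}, whose main result is
\cite[Theorem~6.2]{GHR14}. Statement numbers refer to the arXiv version of that
paper.

The system goes back to Olver and Rosenau \cite{OR}, and Constantin and Ivanov
\cite{CI} derived it as a model for shallow water. For $\rho=0$ it reduces to
the Camassa--Holm (CH) equation \cite{CH}. Solutions may break, in the sense that
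$u_x$ becomes unbounded and energy concentrates on a null set. Conservative
solutions release this energy again \cite{BCc,HR07,GHR12}, whereas dissipative
solutions do not. For the CH equation the latter were constructed along
characteristics by Bressan and Constantin \cite{BCd} and by Holden and Raynaud
\cite{HR09}. For the 2CH system see, besides \cite{GHR14}, the papers
\cite{GHR15,WS}. Uniqueness within Eulerian classes of dissipative solutions is
a separate question, treated for the CH equation in \cite{J,G}, and we do not
address it.

In Lagrangian coordinates a characteristic $y(t,\xi)$ stops contributing to the
pressure $P$ at the first time $\tau(\xi)$ when $y_\xi$ vanishes. Thus the
equations contain the discontinuous factor $\sigma=\one_{\{t<\tau\}}$. In
\cite{GHR14,GHR15} this is handled by isolating the characteristics that are
about to break and by running an iteration that keeps track of a separate
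residual for the breaking times. In \cite{GHR14} stability requires a second
argument, which follows pairs of solutions through several regions of the phase
space.

Three observations allow us to dispense with these steps. First, only
characteristics with zero density can break. Along them, with $U=u\circ y$, the
functions $\psi=\sqrt{y_\xi}$ and $p=U_\xi/\psi$ satisfy
\[
\psi_t=\tfrac12\sigma p,\qquad p_t=(U^2-P\circ y)\psi ,
\]
and $p$ is negative and bounded away from zero once $\psi=0$. Hence any two
solutions obey
\begin{equation}\label{eq:keyintro}
\abs{\psi-\tilde\psi}_t+\gamma\abs{\sigma-\tilde\sigma}\le\tfrac12\abs{p-\tilde p}
\end{equation}
for some $\gamma>0$. The discontinuous term appears on the favorable side.
Second, we take the pressure terms as the unknowns of the fixed point problem.
By \eqref{eq:keyintro}, the distance between two of them in $L^1(0,t)$ satisfies
a Volterra inequality (Lemma~\ref{lem:volterra}), which gives existence,
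uniqueness, and stability together. Third, an integration by parts removes the
limits of $u$ from the pressure terms, so that these limits matter only in one
boundary term of the energy estimate.

Much of the framework is borrowed. The Lagrangian variables, the relabeling,
and the passage to Eulerian variables are those of \cite{HR07,GHR12}. The
function $g$, the metric $d_\Real$, the use of $L^1$ norms in time, and the
energy functional (up to the choice of cutoff) are taken from \cite{GHR14},
which builds on \cite{HR09}. That the discontinuity is crossed transversally is
the basis of \cite{BCd}. The square root of $y_\xi$ was used for conservative
solutions by Lenells \cite{Len} for the Hunter--Saxton equation and by Lee
\cite{Lee} for the periodic CH equation; there it passes through zero. What we
add is its use for the stopped problem through \eqref{eq:keyintro}, and the
resulting proof. No result from these papers is assumed.

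Let us describe the results. Theorems~\ref{th:global} and \ref{th:stab} give
global existence, uniqueness, and Lipschitz stability in Lagrangian coordinates,
in the metric of \cite{GHR14}. Theorem~\ref{th:main} gives the Eulerian
semigroup $T_t$. It contains all assertions of \cite[Theorem~6.2]{GHR14} as
stated there, with one exception that cannot be avoided. The metric $d_\D$ of
\cite{GHR14} has a term that equals $1$ whenever the zero sets of two Lagrangian
densities differ by a set of positive measure. These sets move when the labels
are normalized, and Proposition~\ref{prop:counter} shows that, as a result,
$T_t$ is \emph{not} continuous with respect to $d_\D$ for any $t>0$. We prove
that all other terms of $d_\D$ do converge, and that $T_t$ is a continuous
semigroup once this term is replaced by a weighted measure of the set where the
two zero sets differ.

\section{Eulerian setting}

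Replacing $(u,\rho)$ by
$\big(u(t,x-\kappa t/2)+\kappa/2,\sqrt\eta\,\rho(t,x-\kappa t/2)\big)$ reduces
\eqref{eq:2ch} to the case $\kappa=0$, $\eta=1$. Nothing is lost, since both
limits of $u$ will be arbitrary. The system then reads
\begin{equation}\label{eq:euler}
u_t+uu_x+P_x=0,\qquad \rho_t+(u\rho)_x=0,
\end{equation}
where
\begin{equation}\label{eq:P}
P(x)=\frac12\int_\Real e^{-\abs{x-z}}\big(u^2+\tfrac12u_x^2+\tfrac12\rho^2\big)(z)\,dz
\end{equation}
is the bounded solution of $P-P_{xx}=u^2+\frac12u_x^2+\frac12\rho^2$.

Fix a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,0]$ and
$1$ on $[1,\infty)$. For $c=(c_-,c_+)\in\Real^2$ put
$\chi_c(x)=c_-\chi(-x)+c_+\chi(x)$. The space $H_\infty$ consists of the
functions $u=\bar u+\chi_c$ with $\bar u\in H^1(\Real)$, normed by
$\norm{\bar u}_{H^1}+\abs c$. The space $L^2_{\rm const}$ consists of the
functions $\rho=\bar\rho+k$ with $\bar\rho\in L^2(\Real)$ and $k\in\Real$, normed
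by $\norm{\bar\rho}_{L^2}+\abs k$. We write $\Real_+=[0,\infty)$.

\begin{definition}
The set $\D$ consists of all $(u,\rho,\mu)$, where $u\in H_\infty$,
$\rho\in L^2_{\rm const}$, and $\mu$ is a finite nonnegative Radon measure with
absolutely continuous part $\mu_{\rm ac}=(u_x^2+\bar\rho^2)\,dx$.
\end{definition}

\begin{definition}\label{def:weak}
A pair $u\in L^\infty_{\rm loc}(\Real_+,H_\infty)$,
$\rho\in L^\infty_{\rm loc}(\Real_+,L^2_{\rm const})$ is a global weak solution
with data $(u_0,\rho_0)$ if, for all $\phi\in C_c^\infty(\Real_+\times\Real)$,
\begin{align*}
\iint\big(-u\phi_t+(uu_x+P_x)\phi\big)\,dx\,dt&=\int u_0\phi(0,\cdot)\,dx,\\
-\iint\rho(\phi_t+u\phi_x)\,dx\,dt&=\int\rho_0\phi(0,\cdot)\,dx .
\end{align*}
\end{definition}

Integrating the term $u^2$ in \eqref{eq:P} by parts and expanding
$\rho^2=\bar\rho^2+2k\bar\rho+k^2$, we find
\begin{equation}\label{eq:Pparts}
\begin{aligned}
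(u^2+\tfrac12k^2-P)(x)&=\int_\Real e^{-\abs{x-z}}
 \Big(\sgn(x-z)\,uu_x-\tfrac14(u_x^2+\bar\rho^2+2k\bar\rho)\Big)(z)\,dz,\\
P_x(x)&=\int_\Real e^{-\abs{x-z}}
 \Big(uu_x-\tfrac14\sgn(x-z)(u_x^2+\bar\rho^2+2k\bar\rho)\Big)(z)\,dz .
\end{aligned}
\end{equation}
Neither $c$ nor $\chi$ appears in these formulas.

\section{Lagrangian setting}

We write $E=L^2(\Real)\cap L^\infty(\Real)$, with the sum of the two norms, and
use the same symbols for spaces of vector-valued functions. When two objects
are compared, $\delta f$ stands for $f-\tilde f$. The letter $C$ denotes
constants that depend only on $\chi$ and, in a nondecreasing way, on the numbers
$R\ge1$ and $T$ in the statement at hand.

\subsection{The system in Lagrangian coordinates}

Formally, $y$ is the flow of $u$, and $U=u\circ y$,
$h=(u_x^2+\bar\rho^2)\circ y\,y_\xi$, $r=\rho\circ y\,y_\xi$. We use the
abbreviations
\[
\zeta=y-\id,\quad \bar U=U-\chi_c\circ y,\quad q=y_\xi,\quad w=U_\xi,\quad
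\bar r=r-kq,
\]
as well as $Z=(q,w,h,\bar r)$, $Z_*=(1,0,0,0)$, and
\[
\CC=\{Z\in\Real^4\mid q\ge0,\ h\ge0,\ qh=w^2+\bar r^2\}.
\]
On $\CC$ we have $\abs Z^2=q^2+qh+h^2$, so $\abs Z$ is comparable to $q+h$.
Moreover,
\begin{equation}\label{eq:hquad}
h(q+h)=w^2+\bar r^2+h^2\le\abs{Z-Z_*}^2,
\end{equation}
and $q=0$ implies $w=\bar r=r=0$.

\begin{definition}
The set $\G$ consists of all $X=(y,U,h,r)$, with $y$ and $U$ Lipschitz, such
that for some (necessarily unique) $c\in\Real^2$ and $k\in\Real$ we have
$Z\in\CC$ almost everywhere, $1/(q+h)\in L^\infty$, and
\[
\norm X=\norm\zeta_{L^\infty}+\norm{\bar U}_E+\norm{Z-Z_*}_E+\abs c+\abs k<\infty .
\]
We put $B_R=\{X\in\G\mid\norm X+\norm{1/(q+h)}_{L^\infty}\le R\}$.
\end{definition}

By \eqref{eq:hquad}, $\norm h_{L^1}\le C$ on $B_R$. Given $(U,Z,k)$ with
$q\ge0$, let
\[
\sigma=\one_{\{q>0\}},\qquad n=\sigma h+2k\bar r,\qquad
K(\xi,\eta)=\exp\Big(-\Big|\int_\eta^\xi q\Big|\Big),
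\]
and define the \emph{force} $\NN(U,Z,k)=(A,Q)$ by
\begin{equation}\label{eq:AQ}
\begin{aligned}
A(\xi)&=\int_\Real K(\xi,\eta)\big(\sgn(\xi-\eta)\,Uw-\tfrac14n\big)(\eta)\,d\eta,\\
Q(\xi)&=\int_\Real K(\xi,\eta)\big(Uw-\tfrac14\sgn(\xi-\eta)\,n\big)(\eta)\,d\eta .
\end{aligned}
\end{equation}
Dissipative solutions are governed by
\begin{subequations}\label{eq:sys}
\begin{align}
y_t&=U,\qquad U_t=-Q,\qquad c_t=0,\qquad k_t=0,\label{eq:sysU}\\
Z_t&=\one_{\{t<\tau\}}\Lambda Z,\qquad
\Lambda Z=\big(w,\ \tfrac12h+Aq+k\bar r,\ 2Aw,\ -kw\big),\label{eq:sysZ}
\end{align}
\end{subequations}
where $\tau(\xi)=\inf\{t\ge0\mid q(t,\xi)=0\}$ and $\inf\emptyset=\infty$. Since
$Z$ is frozen from time $\tau$ on, we have $\one_{\{t<\tau\}}=\sigma$. For
$Z\in\CC$, equation \eqref{eq:sysZ} therefore implies
\begin{equation}\label{eq:plain}
q_t=w,\qquad w_t=Aq+\tfrac12n,\qquad h_t=2Aw,\qquad\bar r_t=-kw .
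\end{equation}
A \emph{solution} is a curve $X(t)\in\G$ such that $(\zeta,\bar U,Z-Z_*)$ is
continuous with values in $L^\infty\times E\times E$, and such that for almost
every $\xi$ the functions $y$, $U$, $Z$ are absolutely continuous in time and
satisfy \eqref{eq:sys} with $(A,Q)=\NN(U,Z,k)$.

\begin{remark}
Lemma~\ref{lem:M} below identifies $A$ and $Q$ with $(u^2+\frac12k^2-P)\circ y$
and $P_x\circ y$, so \eqref{eq:sys} is the system of \cite{GHR14}. That paper
requires in addition $c_-=0$ and $\zeta(-\infty)=0$. These conditions are
preserved by \eqref{eq:sysU}, and we have no need for them.
\end{remark}

\begin{lemma}\label{lem:force}
Let $q\ge0$ and $\norm U_{L^\infty}+\norm{Z-Z_*}_E+\abs k\le R$. Then
$A,Q\in H^1(\Real)$, $\norm{\NN(U,Z,k)}_E\le C$, and
\begin{equation}\label{eq:AQder}
A_\xi=2Uw-qQ,\qquad Q_\xi=-Aq-\tfrac12n .
\end{equation}
For two such triples,
\begin{equation}\label{eq:Nlip}
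\norm{\delta\NN}_E\le C\big(\norm{\delta U}_{L^\infty}+\norm{\delta Z}_{L^2}
+\abs{\delta k}+\norm{\delta\sigma}_{L^1}\big).
\end{equation}
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives
$\abs{\int_\eta^\xi q}\ge\abs{\xi-\eta}-R\abs{\xi-\eta}^{1/2}
\ge\frac12\abs{\xi-\eta}-\frac12R^2$. With
$\omega(\xi)=(1+\abs\xi^{1/2})e^{-\abs\xi/2}$ it follows that
\[
K\le C\omega(\xi-\eta),\qquad
\abs{\delta K}\le C\omega(\xi-\eta)\norm{\delta q}_{L^2}.
\]
By Young's inequality, convolution with $\omega$ maps both $L^1$ and $L^2$
boundedly into $E$. The functions $Uw$ and $n$ are bounded in $L^2$. The
differences $\delta(Uw)$ and $\delta n-h\,\delta\sigma$ are bounded in $L^2$ by
the first three terms on the right of \eqref{eq:Nlip}, and $h\,\delta\sigma$ is
bounded in $L^1$ by the last one. This proves both estimates. Differentiating
\[
(Q+A)(\xi)=2\int_{-\infty}^\xi K\,(Uw-\tfrac14n)\,d\eta,\qquad
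(Q-A)(\xi)=2\int_\xi^\infty K\,(Uw+\tfrac14n)\,d\eta
\]
gives \eqref{eq:AQder}, whose right-hand sides belong to $L^2$.
\end{proof}

\subsection{Estimates along one characteristic}

In this subsection the label $\xi$ is fixed, $A$ is a given function of time,
and $r=\bar r+kq$. The following function is the one in
\cite[Definition~3.1]{GHR14}.

\begin{definition}
For $Z\in\CC$ and $k\in\Real$, let
\[
g=\begin{cases}
\min\{q+h,\ \abs w+2\abs{k\bar r}+2q\},&\text{if $r=0$ and $w\le0$},\\
q+h,&\text{otherwise}.
\end{cases}
\]
\end{definition}

The function $g$ is positively homogeneous of degree one in $Z$. It can differ
from $q+h$ only if $q<h$, and hence
\begin{equation}\label{eq:gh}
0\le q+h-g\le2h .
\end{equation}
When $r=0$ we introduce $v=(\psi,p)$ by
\[
\psi=\sqrt q,\qquad
p=\begin{cases}w/\sqrt q,&\text{if }q>0,\\-\sqrt h,&\text{if }q=0.\end{cases}
\]
With $p_+=\max\{p,0\}$ we then have
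\begin{equation}\label{eq:Zv}
\begin{aligned}
Z&=(\psi^2,\ \psi p,\ p^2+k^2\psi^2,\ -k\psi^2),\\
g&=\min\big\{p^2+(1+k^2)\psi^2,\ \psi\abs p+2(1+k^2)\psi^2+p_+^2\big\}.
\end{aligned}
\end{equation}
Indeed, $w\le0$ if and only if $p\le0$, and for $p>0$ the minimum is attained by
its first entry, which is $q+h$. The next lemma says that measuring $Z$ and $g$
amounts to measuring $v$.

\begin{lemma}\label{lem:root}
For any two states $(Z,k)$ with $Z\in\CC$, $r=0$, $\abs k\le R$, and
$R^{-1}\le q+h\le R$, we have
\[
\abs{\delta Z}+\abs{\delta g}\le C(\abs{\delta v}+\abs{\delta k}),\qquad
\abs{\delta v}\le C(\abs{\delta Z}+\abs{\delta g}+\abs{\delta k}).
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:Zv}. The matrix $vv^T$ has the entries
$q$, $w$, $h-k^2q$, and $\delta(vv^T)$ is the symmetric part of
$(v-\tilde v)(v+\tilde v)^T$. In the Frobenius norm we thus get
\[
\abs{v-\tilde v}\,\abs{v+\tilde v}\le\sqrt2\,\abs{\delta(vv^T)}
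\le C(\abs{\delta Z}+\abs{\delta k}).
\]
This proves the second bound if $\abs{v+\tilde v}\ge\alpha$, where
$\alpha=\alpha(R)>0$ is chosen below.

Suppose that $\abs{v+\tilde v}<\alpha$. Then $\psi,\tilde\psi<\alpha$, because
both are nonnegative. By \eqref{eq:Zv}, $\abs v^2$ and $\abs{\tilde v}^2$ are at
least $2\gamma$, where $\gamma^{-1}=2R(1+R^2)$. If $\alpha^2\le\gamma$, it
follows that $p^2,\tilde p^2\ge\gamma$ and that $p$ and $\tilde p$ have opposite
signs, say $p<0<\tilde p$. Then $g\le C\alpha$ and $\tilde g\ge\gamma$. For
small $\alpha$ we obtain $\abs{\delta g}\ge\gamma/2$, while
$\abs{\delta v}\le C$.
\end{proof}

\begin{lemma}\label{lem:one}
Let $A\in L^1(0,T)$, $k\in\Real$, and $Z_0\in\CC$, and assume that
$\norm A_{L^1}$, $\abs k$, $q_0+h_0$, and $(q_0+h_0)^{-1}$ are at most $R$. Put
\[
m=\abs{Z_0-Z_*}+\norm A_{L^1}.
\]
Then \eqref{eq:sysZ} has a unique solution on $[0,T]$ with $Z(0)=Z_0$. It stays
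in $\CC$, the quantity $r$ is constant, $C^{-1}\le q+h\le C$, and
\begin{gather}
\abs{Z(t)-Z_*}\le C\Big(\abs{Z_0-Z_*}+\int_0^t\abs A\,ds\Big)\le Cm,\label{eq:Zm}\\
\abs{Z_t}+\abs{g_t}\le C(m+\abs A),\label{eq:Zt}
\end{gather}
where $g$ is absolutely continuous. If $r\ne0$, then $\sigma\equiv1$. If $r=0$,
then $v$ is absolutely continuous and
\begin{equation}\label{eq:osc}
\psi_t=\tfrac12\sigma p,\qquad p_t=(A-\tfrac12k^2)\psi .
\end{equation}
\end{lemma}

\begin{proof}
The solution is that of the linear system $Z_t=\Lambda Z$, frozen at the first
zero of $q$. Differentiation shows that $qh-w^2-\bar r^2$ and $\bar r+kq$ are
constant. Since $q>0$ before time $\tau$, the solution stays in $\CC$, and $q$
can vanish only if $r=0$. As $\abs\Lambda\le C(1+\abs A)$, Gronwall's lemma
bounds $\abs{Z(t)}/\abs{Z_0}$ from above and below. It also gives \eqref{eq:Zm},
because $\Lambda Z_*=(0,A,0,0)$. The bound on $Z_t$ follows, and so does the
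bound on $g_t$ when $r\ne0$.

Let $r=0$. For $t<\tau$, inserting \eqref{eq:Zv} in \eqref{eq:sysZ} gives
\eqref{eq:osc}, and for $t>\tau$ both sides of \eqref{eq:osc} vanish. If
$0<\tau\le T$, then $p(\tau-)$ exists by \eqref{eq:osc}, and its square is
$h(\tau)$. It is nonpositive, since $\psi$ reaches zero from above. Hence $p$ is
continuous at $\tau$. Finally, Lemma~\ref{lem:root} yields
$\abs{g_t}\le C\abs{v_t}\le C(\sqrt h+\abs A+\abs k)$. Here $\sqrt h\le Cm$ by
\eqref{eq:hquad}, and $\abs k=\abs{k(1-q_0)-\bar r_0}\le Cm$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:two}
Consider two solutions as in Lemma~\ref{lem:one}, and let $m$ belong to the
first one. Put $\iota=\abs{\one_{\{r=0\}}-\one_{\{\tilde r=0\}}}$ and
\[
\epsi(t)=\abs{\delta Z(0)}+\abs{\delta g(0)}+(\abs{\delta k}+\iota)m
+\int_0^t\abs{\delta A}\,ds .
\]
Then, for $t\in[0,T]$,
\begin{equation}\label{eq:two}
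\abs{\delta Z(t)}+\abs{\delta g(t)}\le C\epsi(t),\qquad
\int_0^t\abs{\delta\sigma}\,ds\le C\Big(\epsi(0)+\int_0^t\epsi\,ds\Big).
\end{equation}
\end{lemma}

\begin{proof}
(\textit{i}) Assume that $r=\tilde r=0$. Then
$\delta k=(1-q_0)\delta k-\delta\bar r_0-\tilde k\,\delta q_0$, so that
$\abs{\delta k}\le C\epsi(0)$. By Lemma~\ref{lem:root}, also
$\abs{\delta v(0)}\le C\epsi(0)$. Choose $\gamma=\gamma(R,T)>0$ such that $q+h$
and $\tilde q+\tilde h$ are at least $4\gamma^2$. We claim that, almost
everywhere in time,
\begin{equation}\label{eq:key}
\abs{\delta\psi}_t+\gamma\abs{\delta\sigma}\le\tfrac12\abs{\delta p}.
\end{equation}
Where $\sigma=\tilde\sigma$, this is immediate from \eqref{eq:osc}. Where, say,
$\sigma=0$ and $\tilde\sigma=1$, we have $\psi=0$ and $p=-\sqrt h\le-2\gamma$.
Therefore
\[
\abs{\delta\psi}_t=\tilde\psi_t=\tfrac12\tilde p
\le\tfrac12\abs{\delta p}+\tfrac12p\le\tfrac12\abs{\delta p}-\gamma,
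\]
which proves the claim. In addition, \eqref{eq:osc} gives
\[
\abs{\delta p}_t\le C(1+\abs{\tilde A})\abs{\delta\psi}
+C(\abs{\delta A}+\abs{\delta k}).
\]
Gronwall's lemma now yields $\abs{\delta v(t)}\le C\epsi(t)$. The first estimate
in \eqref{eq:two} follows from Lemma~\ref{lem:root}, and the second by
integrating \eqref{eq:key}.

(\textit{ii}) In the remaining cases we have
\begin{equation}\label{eq:easy}
\abs{\delta\sigma}+\abs{\delta g}\le C(\abs{\delta Z}+\iota m).
\end{equation}
Indeed, if $r\tilde r\ne0$, then $\delta\sigma=0$ and $\delta g=\delta(q+h)$.
If $\iota=1$, we use \eqref{eq:gh} and $1-\sigma\le Ch$ for both solutions,
together with $h+\tilde h\le Cm+\abs{\delta Z}$. Now $k$ multiplies only $w$ and
$\bar r$ in $\Lambda Z$, and these are bounded by $Cm$. Hence
\[
\abs{\delta Z_t}\le C(1+\abs A+\abs{\tilde A})
\big(\abs{\delta Z}+(\abs{\delta k}+\iota)m\big)+C\abs{\delta A}.
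\]
By Gronwall's lemma $\abs{\delta Z(t)}\le C\epsi(t)$, and \eqref{eq:easy} gives
the rest.
\end{proof}

\subsection{Global solutions}

Let $\mathcal Y_T$ be the Bochner space of integrable functions $\Phi=(A,Q)$ from
$[0,T]$ into the closed subspace of continuous functions in $E$. Given
$X_0\in B_R$ and $\norm\Phi_{\mathcal Y_T}\le R$, we define
\[
U(t)=U_0-\int_0^tQ\,ds
\]
and let $Z(\cdot,\xi)$ be the solution from Lemma~\ref{lem:one} with coefficient
$A(\cdot,\xi)$. It is measurable in $\xi$, since this is true for the solution
of the linear system, and $\tau>t$ means that the first component of that
solution has a positive minimum on $[0,t]$.

The function
\begin{equation}\label{eq:m}
m(\xi)=\abs{Z_0(\xi)-Z_*}+\int_0^T\abs{A(t,\xi)}\,dt
\end{equation}
satisfies $\norm m_E\le2R$. By \eqref{eq:Zm} and \eqref{eq:Zt}, $(U,Z-Z_*)$ is
continuous in time and bounded by $C$ in $L^\infty\times E$. In particular,
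\begin{equation}\label{eq:dead}
\meas\{\tau\le T\}=\meas\{q(T)=0\}\le\norm{q(T)-1}_{L^2}^2\le C,
\end{equation}
so $t\mapsto1-\sigma(t)$ is right-continuous in $L^1$. By Lemma~\ref{lem:force},
the function
\[
\PP(\Phi)(t)=\NN(U(t),Z(t),k)
\]
is right-continuous and bounded by $C$ in $E$. Thus $\PP(\Phi)\in\mathcal Y_T$.
For the same reasons the force of any solution belongs to $\mathcal Y_T$, and it
is a fixed point of $\PP$.

\begin{lemma}\label{lem:volterra}
Consider two pairs $(X_0,\Phi)$ and $(\tilde X_0,\tilde\Phi)$ as above. Put
$N(t)=\int_0^t\norm{\delta\Phi}_E\,ds$ and
\[
e_0=\norm{\delta U_0}_{L^\infty}+\norm{\delta Z_0}_{L^2}+\norm{\delta g_0}_{L^2}
+\abs{\delta k}+\norm{\iota m}_{L^2}.
\]
Then, for $t\in[0,T]$,
\begin{gather}
\norm{\delta U(t)}_{L^\infty}+\norm{\delta Z(t)}_{L^2}+\norm{\delta g(t)}_{L^2}
\le C(e_0+N(t)),\label{eq:state}\\
\int_0^t\norm{\delta\PP(\Phi)}_E\,ds\le C\Big(e_0+\int_0^tN\,ds\Big).
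\label{eq:volterra}
\end{gather}
\end{lemma}

\begin{proof}
Minkowski's inequality gives $\norm{\epsi(t)}_{L^2}\le Ce_0+N(t)$, so
\eqref{eq:state} follows from Lemma~\ref{lem:two}. By \eqref{eq:dead},
$\delta\sigma$ vanishes outside a fixed set of measure at most $C$. The theorem
of Fubini, the Cauchy--Schwarz inequality, and Lemma~\ref{lem:two} then yield
\[
\int_0^t\norm{\delta\sigma}_{L^1}\,ds
\le C\Big\|\int_0^t\abs{\delta\sigma}\,ds\Big\|_{L^2}
\le C\Big(e_0+\int_0^tN\,ds\Big).
\]
It remains to integrate \eqref{eq:Nlip} in time.
\end{proof}

\begin{theorem}[Global solution]\label{th:global}
For every $X_0\in\G$, the system \eqref{eq:sys} has a unique global solution
$X(t)=S_tX_0$ with $X(0)=X_0$, and $S_t$ is a semigroup. If $X_0\in B_R$ and
$t\le T$, then $X(t)\in B_C$.
\end{theorem}

\begin{proof}
\emph{Uniqueness.} The forces of two solutions with the same data are fixed
points of $\PP$. Thus \eqref{eq:volterra} holds with $e_0=0$ and with $N(t)$ on
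the left, and $N=0$. The semigroup property follows, since a solution shifted in
time is again a solution.

\emph{Short time existence.} Let $X_0\in B_R$ and $T\le1$. On the closed unit
ball of $\mathcal Y_T$ we have
\[
\norm{\PP(\Phi)}_{\mathcal Y_T}\le CT,\qquad
\norm{\PP(\Phi)-\PP(\tilde\Phi)}_{\mathcal Y_T}
\le CT\norm{\Phi-\tilde\Phi}_{\mathcal Y_T},
\]
the latter by \eqref{eq:volterra}. Hence $\PP$ has a fixed point if $T$ is small
in terms of $R$. For this fixed point put $y=y_0+\int_0^tU\,ds$ and
$r=\bar r+kq$. Comparing \eqref{eq:plain} with \eqref{eq:AQder}, we see that
$w_t=-Q_\xi$. Integration in time gives $w=U_\xi$, and then $q_t=w$ gives
$q=y_\xi$. Finally,
\begin{equation}\label{eq:Ubar}
\bar U(t)=\bar U_0-\int_0^tQ\,ds-\big(\chi_c\circ y(t)-\chi_c\circ y_0\big),
\end{equation}
where the last term vanishes for
$\abs\xi>1+\sup_{s\le t}\norm{\zeta(s)}_{L^\infty}$. So $\bar U$ is continuous in
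$E$, and $X$ is a solution.

\emph{A priori bound.} Consider a solution with $X_0\in B_R$ on a subinterval
$[0,T']$ of $[0,T]$. For any constant $\theta$, \eqref{eq:plain} and
\eqref{eq:AQder} give
\begin{equation}\label{eq:energy}
\big((U-\theta)^2q+h\big)_t=(J_\theta)_\xi,\qquad
J_\theta=2(U-\theta)A-(U-\theta)^2(U+\theta).
\end{equation}
Take $\theta=c_-$ for $\xi<0$ and $\theta=c_+$ for $\xi>0$. Then $U-\theta$
belongs to $H^1$ on each half-line. Let
\[
\Sigma(t)=\int_\Real\big((U-\theta)^2q+h\big)\,d\xi,
\]
so that $\Sigma(0)\le C$. Since $\abs w\le\sqrt{qh}$, we have
\[
\norm{U-\theta}_{L^\infty}^2\le\int_\Real2\abs{U-\theta}\abs w\,d\xi\le\Sigma .
\]
In \eqref{eq:AQ} we use $\abs w,\abs{\bar r}\le\sqrt{qh}$, $K\le1$, and
$\int Kq\,d\eta=2$ to get
\[
\norm A_{L^\infty}+\norm Q_{L^\infty}
\le C(1+\norm U_{L^\infty})\sqrt\Sigma+\Sigma\le C(1+\Sigma).
\]
Integrating \eqref{eq:energy} over the two half-lines yields
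$\Sigma'=(J_{c_-}-J_{c_+})|_{\xi=0}$. The terms $2UA-U^3$ cancel in this
difference, and therefore
\[
\Sigma'\le C\big(1+\norm A_{L^\infty}+\norm U_{L^\infty}^2\big)\le C(1+\Sigma).
\]
Hence $\Sigma$ is bounded by $C$, and so are the $L^\infty$ norms of $U$, $A$,
$Q$, and $\zeta$. Lemma~\ref{lem:one} now gives $C^{-1}\le q+h\le C$. Since
$K\le e^{2\norm\zeta_{L^\infty}-\abs{\xi-\eta}}$, Young's inequality gives
$\norm A_{L^2}+\norm Q_{L^2}\le C\norm{Z-Z_*}_{L^2}$. By \eqref{eq:Zm} and
Gronwall's lemma, $\norm{Z-Z_*}_{L^2}\le C$, and by \eqref{eq:Ubar},
$\norm{\bar U}_E\le C$. Thus $X(t)\in B_C$ with $C$ independent of $T'$, and the
short time construction can be repeated up to any time $T$.
\end{proof}

\section{Stability of solutions}

\begin{definition}\label{def:metric}
For $X,\tilde X\in\G$ let
$\iota=\abs{\one_{\{r=0\}}-\one_{\{\tilde r=0\}}}$, and put
\begin{align*}
d_0(X,\tilde X)&=\norm{\delta y}_{L^\infty}+\norm{\delta\bar U}_{L^2}
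+\norm{\delta Z}_{L^2}+\norm{\delta g}_{L^2}+\abs{\delta c}+\abs{\delta k},\\
d_*(X,\tilde X)&=d_0(X,\tilde X)+\norm{e^{-\abs\xi}\iota}_{L^2},\\
d_\Real(X,\tilde X)&=d_0(X,\tilde X)+\norm\iota_{L^\infty}.
\end{align*}
\end{definition}

These are metrics, and $d_0\le d_*\le d_\Real$. Up to the choice of norm on
$\Real^4$, $d_\Real$ is the metric of \cite[Definition~4.1]{GHR14}, where
$\norm\iota_{L^\infty}$ is denoted by $\kappa(X,\tilde X)$. Comparing $\delta U$
with its averages over unit intervals, we find
\begin{equation}\label{eq:Uinf}
\norm{\delta U}_{L^\infty}\le\norm{\delta\bar U}_{L^2}
+\norm{\delta(\chi_c\circ y)}_{L^\infty}+\norm{\delta w}_{L^2}
\le Cd_0(X,\tilde X),
\end{equation}
provided that $\abs c\le R$.

\begin{theorem}\label{th:stab}
For $X_0,\tilde X_0\in B_R$ and $s,t\in[0,T]$ we have
\begin{equation}\label{eq:lip}
d_\Real(S_tX_0,S_t\tilde X_0)\le Cd_\Real(X_0,\tilde X_0),\qquad
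d_\Real(S_tX_0,S_sX_0)\le C\abs{t-s}.
\end{equation}
Moreover, $(t,X_0)\mapsto S_tX_0$ is continuous on $\Real_+\times B_R$ with
respect to $d_*$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:global} and Lemma~\ref{lem:force}, both forces are bounded by
$C$ in $E$. They are fixed points, so \eqref{eq:volterra} reads
$N(t)\le C(e_0+\int_0^tN\,ds)$, and $N\le Ce_0$. Now \eqref{eq:state} controls
$\delta U$, $\delta Z$, and $\delta g$. The equation $y_t=U$ then controls
$\delta y$, and \eqref{eq:Ubar} controls $\delta\bar U$. Together with
\eqref{eq:Uinf} this gives
\begin{equation}\label{eq:d0}
d_0(S_tX_0,S_t\tilde X_0)\le C\big(d_0(X_0,\tilde X_0)+\norm{\iota m}_{L^2}\big).
\end{equation}
Here $m$ is given by \eqref{eq:m}. It depends only on $X_0$ and $T$, and
$\norm m_{L^2}\le C$. Since $r_t=0$, the function $\iota$ does not depend on
time, and the first estimate in \eqref{eq:lip} follows. The second one follows
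from \eqref{eq:Zt}, \eqref{eq:Ubar}, and $y_t=U$.

If $\tilde X_0\to X_0$ in $B_R$ with respect to $d_*$, then $\iota\to0$ in
measure on bounded sets, and $\norm{\iota m}_{L^2}\to0$ by dominated
convergence. Thus \eqref{eq:d0} and the second estimate in \eqref{eq:lip} prove
the last assertion.
\end{proof}

\section{From Eulerian to Lagrangian variables and back}

The constructions in this section are those of \cite{HR07,GHR12}. We include
the proofs.

Let $y$ be a nondecreasing Lipschitz function from $\Real$ onto $\Real$, with
$q=y_\xi$ and $\sigma=\one_{\{q>0\}}$. The push-forward of $q\,d\xi$ is
$y_\#(q\,d\xi)=dx$. A point at which $y$ has a positive derivative is the only
point of its level set, and the remaining points are mapped onto a null set.
Thus, for $a\in L^1_{\rm loc}$, we can define $\hat a$ almost everywhere by
$(\hat a\circ y)q=\sigma a$, and
\begin{equation}\label{eq:push}
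y_\#(\sigma a\,d\xi)=\hat a\,dx,\qquad
y_\#\big((1-\sigma)a\,d\xi\big)\text{ is singular}.
\end{equation}

\begin{lemma}\label{lem:M}
For $X\in\G$, the relations
\[
u\circ y=U,\qquad\rho\,dx=y_\#(r\,d\xi),\qquad\mu=y_\#(h\,d\xi)
\]
define an element $MX=(u,\rho,\mu)$ of $\D$. It satisfies
$\mu_{\rm ac}=y_\#(\sigma h\,d\xi)$ and
\[
\norm{\bar u}_{L^2}^2=\int_\Real\bar U^2q\,d\xi,\qquad
A=(u^2+\tfrac12k^2-P)\circ y,\qquad Q=P_x\circ y .
\]
\end{lemma}

\begin{proof}
Both $w$ and $\bar r$ vanish almost everywhere on $\{q=0\}$. Hence $U$ is
constant on the level sets of $y$, and $u$ is well defined, with
$\bar u\circ y=\bar U$. By \eqref{eq:push},
$u(y(\xi_2))-u(y(\xi_1))=\int_{y(\xi_1)}^{y(\xi_2)}\hat w\,dx$, so that
$u_x=\hat w$. Similarly $\rho=k+\bar\rho$ with $\bar\rho=\hat{\bar r}$. The
identity $qh=w^2+\bar r^2$ becomes $\hat h=u_x^2+\bar\rho^2$, which is the
density of $\mu_{\rm ac}$ by \eqref{eq:push}. Since $h\in L^1$ and
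$\int\bar u^2dx=\int\bar U^2q\,d\xi$, we get $MX\in\D$. The substitution
$z=y(\eta)$ turns \eqref{eq:Pparts} into \eqref{eq:AQ}.
\end{proof}

Let $G$ be the group of increasing bi-Lipschitz maps $f\colon\Real\to\Real$ with
$f-\id\in L^\infty$ and $f_\xi-1\in L^2$. It acts on $\G$ by
\[
X\circ f=\big(y\circ f,\ U\circ f,\ (h\circ f)f_\xi,\ (r\circ f)f_\xi\big).
\]
This replaces $Z$ by $(Z\circ f)f_\xi$. By a change of variables it replaces
$(A,Q)$ by $(A,Q)\circ f$ and leaves $MX$ unchanged. Since \eqref{eq:sysZ} is
homogeneous in $Z$, uniqueness gives
\begin{equation}\label{eq:equiv}
S_t(X\circ f)=(S_tX)\circ f .
\end{equation}
For $X\in\G$ put $H(\xi)=\int_{-\infty}^\xi h\,d\eta$. Then $y+H\in G$, and
\[
\Gamma X=X\circ(y+H)^{-1}\quad\text{belongs to}\quad
\F_0=\{X\in\G\mid y+H=\id\}.
\]

\begin{lemma}\label{lem:L}
For $(u,\rho,\mu)\in\D$, let $y(\xi)$ be the unique $x$ such that
\begin{equation}\label{eq:L}
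x+\mu((-\infty,x))\le\xi\le x+\mu((-\infty,x]),
\end{equation}
and put $U=u\circ y$, $h=1-q$, and $r=(\rho\circ y)q$. This defines a map
$L\colon\D\to\F_0$ with $ML=\id$ and $LM=\Gamma$.
\end{lemma}

\begin{proof}
The function $y$ is nondecreasing, $1$-Lipschitz, and onto. The difference
$\xi-y$ is bounded and tends to zero as $\xi\to-\infty$, so $y+H=\id$. Since
$y(\xi)\le x$ if and only if $\xi\le x+\mu((-\infty,x])$, we have
$y_\#(d\xi)=dx+\mu$, that is, $y_\#(h\,d\xi)=\mu$. By \eqref{eq:push},
$\hat h=u_x^2+\bar\rho^2$. As $w=(u_x\circ y)q$ and
$\bar r=(\bar\rho\circ y)q$, this means that $qh=w^2+\bar r^2$. Consequently,
$\abs{Z-Z_*}^2\le3h$, where $0\le h\le1$ and $h\in L^1$. Moreover, $\bar U$ is
bounded and $\int\bar U^2d\xi=\int\bar u^2(dx+d\mu)<\infty$. Thus $L$ maps $\D$
into $\F_0$, and $ML=\id$.

If $X\in\F_0$ and $MX=(u,\rho,\mu)$, then $H(\xi)=\xi-y(\xi)$ lies between
$\mu((-\infty,y(\xi)))$ and $\mu((-\infty,y(\xi)])$. So $y$ satisfies
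\eqref{eq:L}, and $LMX=X$. For general $X$ we get $LMX=LM\Gamma X=\Gamma X$.
\end{proof}

\begin{lemma}\label{lem:Gamma}
The restriction of $\Gamma$ to $B_R$ is continuous with respect to $d_0$, and
also with respect to $d_*$.
\end{lemma}

\begin{proof}
Let $X_j\to X$ in $B_R$ with respect to $d_0$. Since $h=w^2+\bar r^2-(q-1)h$, we
have $h_j\to h$ in $L^1$. Hence the uniformly bi-Lipschitz maps
$\varphi_j=(y_j+H_j)^{-1}$ converge uniformly to $\varphi=(y+H)^{-1}$, and
$y_j\circ\varphi_j\to y\circ\varphi$ uniformly. Furthermore,
\begin{equation}\label{eq:comp}
a_j\to a\text{ in }L^2\quad\text{implies}\quad
a_j\circ\varphi_j\to a\circ\varphi\text{ in }L^2 .
\end{equation}
Indeed, composition with $\varphi_j$ is uniformly bounded on $L^2$, and it
converges on continuous functions with compact support.

By homogeneity, the quantities $\bar U$, $Z-Z_*$, and $g-1$ that belong to
$\Gamma X$ are the compositions with $\varphi$ of
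\[
\bar U,\qquad\frac Z{q+h}-Z_*,\qquad\frac g{q+h}-1 .
\]
The corresponding functions for $X_j$ converge to these in $L^2$, so
\eqref{eq:comp} proves the claim for $d_0$. For $d_*$ we also apply
\eqref{eq:comp} to $a_j=e^{-\abs\xi}\one_{\{r_j=0\}}$. The same expression for
$\Gamma X_j$ equals $e^{\abs{\varphi_j}-\abs\xi}\,a_j\circ\varphi_j$, and the
first factor is bounded and converges uniformly.
\end{proof}

\section{The semigroup of dissipative solutions}

As in \cite{GHR14}, we define
\[
T_t=MS_tL,\qquad d_\D(z,\tilde z)=d_\Real(Lz,L\tilde z),\qquad z,\tilde z\in\D .
\]
We also put $d_\D^*(z,\tilde z)=d_*(Lz,L\tilde z)$, so that $d_\D^*\le d_\D$.

\begin{theorem}\label{th:main}
The maps $T_t$ form a semigroup on $\D$. For $z=(u_0,\rho_0,\mu_0)\in\D$ and
$(u,\rho,\mu)(t)=T_tz$, the following statements hold.

(i) The pair $(u,\rho)$ is a global weak solution with data $(u_0,\rho_0)$, and
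\begin{equation}\label{eq:balance}
(u^2+\mu+\rho^2-\bar\rho^2)_t+\big(u(u^2+\mu+\rho^2-\bar\rho^2)\big)_x
=(u^3-2Pu)_x
\end{equation}
in the sense of distributions.

(ii) For every $t\ge0$ we have
$\int(u_x^2+\bar\rho^2)\,dx=\mu_{\rm ac}(t,\Real)\le\mu(t,\Real)$. The function
\[
F(t)=\mu(t,\Real)-\int_\Real(u_x^2+\bar\rho^2)(t,x)\,dx
\]
is nondecreasing and equals the energy that has concentrated on null sets up to
time $t$, namely $\int_{\{\tau\le t\}}h(\tau(\xi),\xi)\,d\xi$.

(iii) The map $(t,z)\mapsto T_tz$ is continuous with respect to $d_\D^*$. In
particular, if $t_j\to t$ and $d_\D(z_j,z)\to0$, then all terms of
$d_\D(T_{t_j}z_j,T_tz)$ other than $\norm\iota_{L^\infty}$ tend to zero.
\end{theorem}

\begin{proof}
By \eqref{eq:equiv} and the invariance of $M$ we have $MS_t\Gamma=MS_t$. Hence
$T_0=ML=\id$ and $T_tT_s=MS_t\Gamma S_sL=T_{t+s}$. Let $X(t)=S_tLz$.

(\textit{i}) By Theorem~\ref{th:global} and Lemma~\ref{lem:M}, the functions
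$\bar u$, $u_x$, and $\bar\rho$ are bounded in $L^2$ on bounded time intervals.
They are weakly continuous in time, and hence measurable, because they are the
densities of the push-forwards of $\bar Uq$, $w$, and $\bar r$.

Suppose that $a_t=(\beta\circ y)_\xi$, and let $\nu=y_\#(a\,d\xi)$. For a test
function $\phi$, the equation $y_t=U$ and an integration by parts in $\xi$ give
\[
\frac d{dt}\int_\Real\phi(t,y)\,a\,d\xi
=\int_\Real(\phi_t+u\phi_x)\,d\nu-\int_\Real\beta\phi_x\,dx .
\]
That is, $\nu_t+(u\nu)_x=\beta_x$ holds weakly, with initial value $\nu(0)$.
From \eqref{eq:plain}, \eqref{eq:AQder}, and \eqref{eq:energy} with $\theta=0$
we have
\begin{gather*}
r_t=0,\qquad(Uq)_t=(A-\tfrac12U^2)_\xi,\\
(U^2q+h+2k\bar r+k^2q)_t=(2UA-U^3-k^2U)_\xi .
\end{gather*}
The three measures $\nu$ are $\rho\,dx$, $u\,dx$, and
$(u^2+\rho^2-\bar\rho^2)\,dx+\mu$. By Lemma~\ref{lem:M}, the functions $\beta$
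are $0$, $\frac12u^2+\frac12k^2-P$, and $u^3-2Pu$. As $u$ and $P$ belong to
$H^1_{\rm loc}$, we obtain the two identities in Definition~\ref{def:weak} and
\eqref{eq:balance}.

(\textit{ii}) The first assertion holds because $T_tz\in\D$. By
Lemma~\ref{lem:M}, $F(t)=\int(1-\sigma)h\,d\xi$. Here
$1-\sigma=\one_{\{\tau\le t\}}$, and $h\ge0$ is constant from time $\tau$ on.

(\textit{iii}) Let $t_j\to t$ and $d_\D^*(z_j,z)\to0$. On $\F_0$ we have
$q+h=1$. Together with \eqref{eq:Uinf}, this shows that $Lz$ and all $Lz_j$ lie
in one set $B_R$. By Theorems~\ref{th:global} and \ref{th:stab},
$S_{t_j}Lz_j\to S_tLz$ in some $B_C$ with respect to $d_*$. Since
$LT_t=\Gamma S_tL$, Lemma~\ref{lem:Gamma} completes the proof.
\end{proof}

\begin{remark}
On the invariant set $\{\rho=0\}$, which corresponds to the CH equation, $\iota$
vanishes and $d_\D^*=d_\D$. The same is true on the invariant set where
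$\rho\ne0$ almost everywhere and $\mu=\mu_{\rm ac}$. On these sets $T_t$ is
therefore continuous with respect to $d_\D$ itself.
\end{remark}

\section{Dependence on the zero set of the density}

We finally show that $d_\D^*$ cannot be replaced by $d_\D$ in
Theorem~\ref{th:main}~(iii). The step of \cite{GHR14} that is affected is the
continuity of $\Gamma$ in Lemma~5.7 there, which is adopted from the scalar case,
where the term $\norm\iota_{L^\infty}$ is absent. The Lagrangian estimates
\eqref{eq:lip} are not affected.

\begin{proposition}\label{prop:counter}
Let $r_0(x)=e^{-x}\one_{\{x>0\}}$ and
$z_\lambda=(0,\lambda r_0,\lambda^2r_0^2\,dx)\in\D$ for $\lambda>0$. The curve
$\lambda\mapsto z_\lambda$ is continuous with respect to $d_\D$, but for no
$t>0$ is the curve $\lambda\mapsto T_tz_\lambda$ continuous with respect to
$d_\D$. Nor is the orbit $t\mapsto T_tz_1$.
\end{proposition}

\begin{proof}
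Let $X=(y,U,h,r)$ be the solution with data $(\id,0,r_0^2,r_0)$, for which $c=0$
and $k=0$. Then
\[
X^\lambda(t)=(y,\lambda U,\lambda^2h,\lambda r)(\lambda t)
\]
is also a solution, because $A$ and $Q$ are multiplied by $\lambda^2$, and
$MX^\lambda(0)=z_\lambda$. Hence $LT_tz_\lambda=\Gamma X^\lambda(t)$. Up to a
null set, the last component of this element vanishes exactly on
$(-\infty,b(t,\lambda))$, where
\[
b(t,\lambda)=y(\lambda t,0)+\lambda^2H(\lambda t,0).
\]
Consequently, $b$ must be locally constant along any curve of such states that
is continuous with respect to $d_\D$.

The curve $\lambda\mapsto X^\lambda(0)$, for which $g=1+\lambda^2r_0^2$, is
continuous with respect to $d_0$. By Lemma~\ref{lem:Gamma}, so is
$\lambda\mapsto Lz_\lambda$. Since $b(0,\lambda)=0$ for all $\lambda$, the first
assertion follows.

At time zero, \eqref{eq:AQ} gives $Q=-A=\frac1{12}e^\xi$ for $\xi\le0$. The force
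is right-continuous in $E$, so $y(s,0)=-s^2/24+o(s^2)$ as $s\downarrow0$. By
\eqref{eq:plain}, $w(s)/s\to A(0)$ in $L^2(-\infty,0)$, while $q(s)\to1$
uniformly. Since $h=w^2/q$ for $\xi<0$ and small $s$, we get
$H(s,0)=s^2/288+o(s^2)$. For fixed $t>0$ it follows that
\[
b(t,\lambda)=-\lambda^2t^2/24+o(\lambda^2)\quad\text{as }\lambda\downarrow0,
\]
so $b(t,\cdot)$ is not constant on $(0,\infty)$. Likewise,
$b(t,1)=-11t^2/288+o(t^2)$ as $t\downarrow0$, so $b(\cdot,1)$ is not constant.
\end{proof}

\end{document}
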